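\documentclass[preprint,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stable localized modes in multi-hump waveguides with gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waveguides with the complex potential $(v^2+iv_x)/2$ are known to have real
propagation constants when $v(x)$ has one hump. Profiles with any number of
humps, with maxima $M_j$ and minima $m_j>0$, are considered here. It is
proved that the spectrum is real for all profiles with these heights if and
only if $\sum 1/M_j\ge\sum 1/m_j$. For Kerr media, an explicit operator is
found that connects the stability problem with its adjoint. It proves, at any
power, the quartet symmetry of eigenvalues observed numerically by Yang and
Nixon. As a consequence, under the above inequality the fundamental mode
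generates a family of nonlinear modes that are spectrally stable at low power.
\end{abstract}

\maketitle

\noindent A guided beam keeps its amplitude only if its propagation constant
is real. In a medium with gain and loss the optical potential is complex, and
a generic mode either grows or decays. One therefore looks for distributions
of the refractive index that leave the whole spectrum real, and asks whether
their modes survive the addition of nonlinearity.

Parity-time (PT) symmetric structures are the best known
examples~\cite{Muss08,Kono16}. Tsoy, Allayarov and Abdullaev~\cite{Tsoy14}
found a wide asymmetric class. They used the Wadati
potentials~\cite{Wada08}, which are generated by a real function $v(x)$ and
are related to the Zakharov-Shabat (Z-S) problem. From a theorem of Klaus and
Shaw~\cite{Klau02,Klau03} they deduced that the spectrum is real if $v$ has a
single hump. That theorem was later extended to a nonzero
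background~\cite{Bion18}. With two humps, complex eigenvalues (EVs) can
appear~\cite{Klau02,Tsoy03}. Particular multi-hump waveguides with real
spectra have been obtained numerically or from soliton
theory~\cite{Kono14,Nixo16a,Yang18}, but we know of no extension of the
single-hump criterion to them.

Families of nonlinear modes were also computed in Ref.~\cite{Tsoy14}. They
were explained by a first integral~\cite{Kono14} and constructed as
perturbation series~\cite{Nixo16b,Yang21}. Their stability has been studied
numerically. Yang and Nixon~\cite{Yang16} observed that the stability EVs form
quartets $(\Lambda,-\Lambda,\Lambda^*,-\Lambda^*)$, as in a conservative
system, and posed the origin of this symmetry as an open problem (see also
Refs.~\cite{Zezy22,Chan26}).

In this paper, we replace the single-hump condition by an inequality for the
heights of the maxima and minima of $v$. The number of humps, their widths
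and their shapes are arbitrary, and no weaker condition on the heights is
sufficient. We then solve the problem of Yang and Nixon. The two results
together give a proof that the fundamental nonlinear modes of all these
waveguides are spectrally stable at low power.

The beam envelope $\psi(x,z)$ obeys the dimensionless nonlinear
Schr\"odinger (NLS) equation
\begin{equation}
 i\psi_z+\psi_{xx}/2+V(x)\psi+\gamma|\psi|^2\psi=0,\qquad V=(v^2+iv_x)/2 ,
\label{nlse}
\end{equation}
with $\gamma=0$ or $\pm1$. The opposite sign of $iv_x$ is obtained by the
reflection $x\to-x$. Unless stated otherwise, $v$ is real and continuously
differentiable, and $v$ and $v_x$ decay exponentially. A star denotes complex
conjugation, and integrals without limits are over the whole axis. We put
\[
 D_\pm=\partial_x\pm iv,\qquad T=D_-D_+=\partial_x^2+2V,\qquad
 \tilde T=D_+D_-=\partial_x^2+2V^* .
\]
A localized mode is a solution $\psi=u(x)e^{i\mu z}$ with $u$ in the Sobolev
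space $H^2$, so that
\begin{equation}
 Tu+2\gamma|u|^2u=2\mu u .
\label{sp}
\end{equation}

Let the medium be linear, $\gamma=0$. The continuous spectrum is $\mu\le0$.
For $\mu=k^2/2\ne0$, the substitution~\cite{Wada08,Tsoy14}
$u=\phi_1+i\phi_2$, $D_+u=k(\phi_1-i\phi_2)$ turns Eq.~(\ref{sp}) into the
Z-S problem
\begin{equation}
 \phi_{1,x}=k\phi_1+v\phi_2,\qquad \phi_{2,x}=-k\phi_2-v\phi_1 .
\label{zs}
\end{equation}
For $\re k\ge0$, we take the Jost solution, $e^{-kx}(\phi_1,\phi_2)\to(1,0)$
as $x\to-\infty$, and define $a(k)=\lim_{x\to+\infty}e^{-kx}\phi_1$. Let
$v\ge0$ and $S=\int v\,dx$. The following standard facts come from the
Volterra equation for this solution~\cite{Novi84}. One has
\begin{equation}
 |\phi_1|+|\phi_2|\le e^{S}|e^{kx}|,\qquad |a(k)-1|\le\cosh S-1,\qquad
 a(0)=\cos S .
\label{jost}
\end{equation}
The function $a(k)$ is analytic in a neighborhood of the half-plane
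$\re k\ge0$, is real for real $k$, and tends to 1 as $|k|\to\infty$ in this
half-plane. At a zero of $a$, $e^{kx}(\phi_1,\phi_2)\to(0,c)$ as
$x\to+\infty$, with $c\ne0$. The zeros with $\re k>0$ give the EVs. Those on
the imaginary axis with $k\ne0$ are the spectral singularities.

We call $v\ge0$ an $n$-hump profile if there are points
$x_1<y_1<x_2<\dots<y_{n-1}<x_n$ such that $v$ is non-decreasing on
$(-\infty,x_1]$ and on each $[y_j,x_{j+1}]$, and non-increasing on the
remaining intervals. Its heights are $M_j=v(x_j)>0$ and $m_j=v(y_j)$, where
$0<m_j<\min(M_j,M_{j+1})$. The quantity that controls the spectrum is
\begin{equation}
 \Delta=\sum_{j=1}^{n}\frac1{M_j}-\sum_{j=1}^{n-1}\frac1{m_j}.
\label{delta}
\end{equation}

Suppose that $a(k)=0$, where $k=\kappa+i\xi$ and $\kappa\ge0$. Following
Klaus and Shaw~\cite{Klau02}, we study the sign of
\[
 K=\int B\,dx,\qquad B=-2\re(\phi_1\phi_2^*).
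\]
The integral converges also for $\kappa=0$, since $\phi_2$ decays
exponentially at $-\infty$ and $\phi_1$ does so at $+\infty$.
Equations~(\ref{zs}) give
\[
 [\im(\phi_1\phi_2^*)]_x=-\xi B,\qquad
 vB=(|\phi_2|^2)_x+2\kappa|\phi_2|^2=-(|\phi_1|^2)_x+2\kappa|\phi_1|^2 .
\]
Integration yields $\xi K=0$ and
\begin{align*}
 F(x)&\equiv\int_{-\infty}^x vB\,dy
   =|\phi_2(x)|^2+2\kappa\int_{-\infty}^x|\phi_2|^2dy\ge0,\\
 G(x)&\equiv\int_x^{\infty} vB\,dy
   =|\phi_1(x)|^2+2\kappa\int_x^{\infty}|\phi_1|^2dy\ge0 .
\end{align*}
The sum $F+G$ is a positive constant $F_0$. This is what allows us to compare
different humps without knowing how the mode is distributed among them.

On the rising and falling intervals we write, respectively,
\[
 B=(F/v)_x+Fv_x/v^2,\qquad B=-(G/v)_x+G|v_x|/v^2 ,
\]
and integrate. The boundary terms at a maximum add up to $(F+G)/M_j$, and
those at a minimum to $-(F+G)/m_j$. The two outer ends contribute nothing.
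Indeed, $B=0$ outside the interval where $v>0$. By monotonicity,
$F(x)/v(x)\le\int_{-\infty}^x|B|\,dy$ for $x<x_1$, and this tends to zero at
the left end of that interval. The same argument applies to $G/v$ at the right
end. We arrive at the identity
\begin{equation}
 K=F_0\Delta+\int_{v_x>0}\frac{Fv_x}{v^2}\,dx
            +\int_{v_x<0}\frac{G|v_x|}{v^2}\,dx .
\label{key}
\end{equation}
Both integrals are non-negative. The first is positive, because $\phi_2$
cannot vanish on an interval where $v>0$. Thus $\Delta\ge0$ implies $K>0$,
and hence $\xi=0$.

To find the multiplicity and the number of the zeros, replace $v$ by $tv$,
$t>0$. This preserves the sign of $\Delta$. For real $k$ the Jost solution is
real. The $x$-derivative of $\dot\phi_1\phi_2-\dot\phi_2\phi_1$ equals $-B$ if
the dot means $\partial/\partial k$, and $v(\phi_1^2+\phi_2^2)$ if it means
$\partial/\partial t$. At any real zero $k\ge0$, whatever the sign of
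$\Delta$, we therefore have
\begin{equation}
 c\,\frac{\partial a}{\partial k}=-K,\qquad
 c\,\frac{\partial a}{\partial t}=\int v(\phi_1^2+\phi_2^2)\,dx>0 .
\label{deriv}
\end{equation}
So a real zero is simple exactly when $K\ne0$, and then $dk/dt$ has the sign
of $K$. For $0<t\le1$ the zeros in $\re k\ge0$ lie in a bounded set, and by
Eq.~(\ref{jost}) there are none for small $t$. If $\Delta\ge0$, they are all
real and move to the right as $t$ grows. A new one enters through $k=0$
each time $\cos tS$ vanishes.

This proves the first result. \emph{If $\Delta\ge0$, the spectrum of the
linear waveguide is real and has no spectral singularities. All zeros of $a$
in $\re k\ge0$, including a possible zero at $k=0$, are real and simple. The
number $N$ of the EVs $\mu_1>\dots>\mu_N>0$ is the number of integers $j\ge1$
with $(j-1/2)\pi<S$.} For $n=1$ the inequality always holds, and one recovers
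the results of Refs.~\cite{Klau02,Klau03,Tsoy14}.

We note two properties of the mode $u_j=\phi_1+i\phi_2$ with
$\mu_j=k_j^2/2$ for later use. The equality $F(+\infty)=G(-\infty)$ means that
$\int\phi_1^2dx=\int\phi_2^2dx$. Consequently,
\begin{equation}
 \int u_j^2\,dx=-iK\ne0,\qquad \int\im(u_j^*D_+u_j)\,dx=k_jK>0 .
\label{norms}
\end{equation}

Suppose now that the prescribed heights give $\Delta<0$. At $k=0$ the Jost
solution is $(\cos\theta,-\sin\theta)$ with $\theta=\int_{-\infty}^xv\,dy$, so
that $B=\sin2\theta$. Take a step function made of adjacent plateaus of
heights $M_1,m_1,M_2,\dots,M_n$, each of area $\pi/2$. Then $S=(2n-1)\pi/2$,
$a(0)=0$, and
\[
 K=\int_0^S\frac{\sin2\theta}{v}\,d\theta=\Delta<0 .
\]
Convolve this function with a sufficiently narrow, smooth, non-negative bump
of unit area. The result is a smooth compactly supported $n$-hump profile $v$
with the same heights and the same $S$, and still with $K<0$.

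By Eq.~(\ref{deriv}), the zero at $k=0$ moves into $k>0$ when $t$ is
\emph{decreased} from 1. It keeps moving to the right as long as it is simple.
It stays bounded and cannot persist down to $t=0$. Hence it reaches a point
$k_0>0$, $t_0>0$ where $\partial a/\partial k=0$. Since
$\partial a/\partial t\ne0$, the equation $a=0$ is locally equivalent to
\[
 t-t_0=b(k-k_0)^q+\dots,\qquad q\ge2,\quad b\ne0,
\]
with real coefficients. For small $t-t_0$ with $b(t-t_0)<0$, at most one of
the $q$ roots near $k_0$ is real. So $tv(x)$ has a pair of non-real zeros
$k,k^*$ with $\re k>0$. The profile $v(x/t)$ has the prescribed heights, and
by rescaling it has the zeros $k/t$ and $k^*/t$. One of the corresponding
modes grows exponentially in $z$.

The criterion is therefore sharp. \emph{For given heights $M_j$ and $m_j$, the
spectrum is real for every $n$-hump profile with these heights if and only if
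$\Delta\ge0$.} An individual profile with $\Delta<0$ may have a real spectrum,
but this then depends on its shape.

For two humps the criterion reads $m_1\ge M_1M_2/(M_1+M_2)$. In particular,
the dip between two equal maxima may go down to one half of their height. An
explicit illustration is
\begin{equation}
 v=\frac{v_0}{2}\Big[\sech\Big(\frac xw-d\Big)+\sech\Big(\frac xw+d\Big)\Big]
  =\frac{v_0\cosh d\,\cosh(x/w)}{\cosh^2(x/w)+\sinh^2d},
\label{example}
\end{equation}
where $w=w_1$ for $x<0$ and $w=w_2$ for $x\ge0$. At $d=0$ this is the
asymmetric waveguide of Ref.~\cite{Tsoy14}. It has one hump for
$0\le\sinh d\le1$. For larger $d$ it has two, with $M_1=M_2=(v_0/2)\coth d$
and $m_1=v_0/\cosh d$, which gives
\[
 \Delta=\frac{4\sinh d-1-\sinh^2d}{v_0\cosh d}.
\]
The spectrum is thus real up to $\sinh d=2+\sqrt3$, for all positive $v_0$,
$w_1$ and $w_2$. The area is $S=\pi v_0(w_1+w_2)/2$. The parameters $v_0=2$,
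$w_1=1$, $w_2=0.5$ of Ref.~\cite{Tsoy14} give exactly $S=3\pi/2$, so we take
care below to include the borderline case $a(0)=0$.

We turn to Kerr media, $\gamma=\pm1$, and let $\Delta\ge0$. Put
$u=|\epsilon|^{1/2}U$, where $\epsilon$ has the sign of $\gamma$, and allow
$\mu$ to be complex for the moment. We solve
\begin{equation}
 TU+2\epsilon|U|^2U=2\mu U,\qquad \int u_jU\,dx=\int u_j^2\,dx
\label{bif}
\end{equation}
near $(U,\mu,\epsilon)=(u_j,\mu_j,0)$. These equations are real-analytic on
$H^2\times\mathbb C\times\mathbb R$. Their derivative in $(U,\mu)$ at this
point is
\[
 (\delta U,\delta\mu)\mapsto
 \Big((T-2\mu_j)\delta U-2u_j\,\delta\mu,\ \int u_j\,\delta U\,dx\Big).
\]
The Fredholm operator $T-2\mu_j$ has the kernel $\mathbb Cu_j$ and the range
$\{g\in L^2:\int u_jg\,dx=0\}$. By the first relation~(\ref{norms}), the
derivative is invertible. The implicit function theorem gives a locally unique
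solution $U(\epsilon),\mu(\epsilon)$, analytic in $\epsilon$.

The reality of $\mu$ comes from the first integral of Konotop and
Zezyulin~\cite{Kono14}. Multiplying the first of Eqs.~(\ref{bif}) by
$(D_+U)^*$ and taking the real part, we get
\[
 \big(|D_+U|^2+\epsilon|U|^4-2|U|^2\re\mu\big)_x=4\im\mu\,\im(U^*D_+U).
\]
Hence $\im\mu\int\im(U^*D_+U)\,dx=0$. By the second relation~(\ref{norms}),
the integral is positive for small $\epsilon$, so $\im\mu=0$. \emph{For either
sign of $\gamma$, each linear mode generates a continuous family of nonlinear
modes with real $\mu$, parametrized by the small power $P=\int|u|^2dx$.}

The next step holds for modes of any power and needs no condition on $\Delta$.
We only assume that $v$ is real, bounded and continuously differentiable, that
$v_x\to0$ at infinity, and that $u\in H^2\cap L^1$ solves Eq.~(\ref{sp}) with
real $\mu$. This covers the potentials with a constant background used in
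Ref.~\cite{Yang16}. Define
\[
 r=D_+u,\qquad Q=2\mu-2\gamma|u|^2 ,
\]
so that $D_-r=Qu$ and $Q_x=-4\gamma\re(u^*r)$. A small perturbation,
$\psi=(u+\eta)e^{i\mu z}$, satisfies $2\eta_z=\mathcal L\eta$, where
\begin{equation}
 \mathcal L\eta=i(T-Q)\eta+4i\gamma u\re(u^*\eta).
\label{lin}
\end{equation}
The adjoint of $\mathcal L$ for the real scalar product $\re\int f^*\eta\,dx$
is $-\tilde{\mathcal L}$, with
\begin{equation}
 \tilde{\mathcal L}f=i(\tilde T-Q)f-4\gamma u\im(u^*f).
\label{adj}
\end{equation}
Both operators are real-linear, with the domain $H^2$. As usual, their spectra
are those of the complexified operators, in which a function and its conjugate
are independent components. They are relatively compact perturbations of the
skew-adjoint operator $i(\partial_x^2+v^2-2\mu)$. So the essential spectrum is
imaginary, and the rest consists of isolated EVs $\Lambda$ of finite algebraic
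multiplicity. A mode is spectrally stable if these EVs are imaginary too.

We introduce the operator
\begin{equation}
 Jf=D_-f+iuh,\qquad h(x)=4\gamma\int_{-\infty}^x\im(u^*f)\,dy ,
\label{J}
\end{equation}
and put $\eta=Jf$. Since $D_+\eta=\tilde Tf+irh+iuh_x$, Eq.~(\ref{adj}) takes
the form
\begin{equation}
 \tilde{\mathcal L}f=iD_+\eta+hr-iQf .
\label{step1}
\end{equation}
Using $(g_1^*g_2)_x=(D_\pm g_1)^*g_2+g_1^*D_\pm g_2$ and $D_-f=\eta-iuh$, we
find
\[
 \im(u^*\tilde{\mathcal L}f)=\re(u^*D_+\eta)+h\im(u^*r)-Q\re(u^*f)
 =\big[\re(u^*\eta-r^*f)\big]_x .
\]
The integral in $J\tilde{\mathcal L}f$ can thus be evaluated, and
\begin{align*}
 J\tilde{\mathcal L}f
 &=D_-(iD_+\eta+hr-iQf)+4i\gamma u\re(u^*\eta-r^*f)\\
 &=iT\eta-iQ(D_-f+iuh)+h_xr-iQ_xf+4i\gamma u\re(u^*\eta-r^*f)\\
 &=\mathcal L\eta
   +4\gamma\big[r\im(u^*f)+if\re(u^*r)-iu\re(r^*f)\big].
\end{align*}
The last bracket equals
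\[
 \tfrac i2\big[r(uf^*-u^*f)+f(u^*r+ur^*)-u(r^*f+rf^*)\big]=0 .
\]
We obtain the relation between the two stability problems:
\begin{equation}
 \mathcal LJ=J\tilde{\mathcal L}.
\label{inter}
\end{equation}

If $f$ and $\tilde{\mathcal L}f$ belong to $H^2$, then $\eta\in H^1$ by
Eq.~(\ref{J}), and $\eta\in H^2$ by Eq.~(\ref{step1}). Hence $J$ maps the
generalized eigenspace of $\tilde{\mathcal L}$ at $\Lambda$ into that of
$\mathcal L$ at $\Lambda$. This map is injective. Indeed, if $Jf=0$ and
$f(-\infty)=0$, then
\[
 |f(x)|+|h(x)|\le4\int_{-\infty}^x|u|\,(|f|+|h|)\,dy ,
\]
and $f=0$ by the Gronwall inequality. Injectivity is preserved by
complexification. Let $\nu(\Lambda)$ be the algebraic multiplicity for
$\mathcal L$. By duality, the generalized eigenspace of $\tilde{\mathcal L}$
at $\Lambda$ has dimension $\nu(-\Lambda)$, so $\nu(-\Lambda)\le\nu(\Lambda)$.
Replacing $\Lambda$ by $-\Lambda$ gives equality. Also
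$\nu(\Lambda^*)=\nu(\Lambda)$, since $\mathcal L$ is a real operator.

This answers the question of Ref.~\cite{Yang16}. \emph{For every such
nonlinear mode, the stability EVs outside the essential spectrum form quartets
$(\Lambda,-\Lambda,\Lambda^*,-\Lambda^*)$ with equal algebraic
multiplicities.} The statement includes asymmetric modes of PT-symmetric
Wadati potentials, for which the same question was raised there.

Relation~(\ref{inter}) also describes the edges of the essential spectrum. Let
$v$ decay exponentially again, and let $\mu>0$. The essential spectrum is then
$\Lambda=-i\omega$ with real $|\omega|\ge2\mu$. The equation $Jf=0$ is a
first-order system for $(f,h)$ with integrable coefficients. For each
$\alpha\in\mathbb C$ it has a unique solution $f^{(\alpha)}$ with
$f(-\infty)=\alpha$ and $h(-\infty)=0$, and this solution and its derivative
are bounded. The derivation of Eq.~(\ref{inter}) applies to it, because
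$r^*f$ vanishes at $-\infty$. So $\tilde{\mathcal L}f^{(\alpha)}$ also solves
$Jf=0$, and by Eq.~(\ref{step1}) its limit at $-\infty$ is $-2i\mu\alpha$.
Thus
\begin{equation}
 \tilde{\mathcal L}f^{(\alpha)}=f^{(-2i\mu\alpha)} .
\label{edge}
\end{equation}
On this real two-dimensional space, $\tilde{\mathcal L}$ has the EVs
$\pm2i\mu$. In other words, a nonzero bounded solution exists at each edge,
whatever the power of the mode.

We can now prove stability of the families~(\ref{bif}) for $\Delta\ge0$. Let
the linear mode number $j$ satisfy
\begin{equation}
 2\mu_j>\mu_1,\qquad \mu_l+\mu_{l'}\ne2\mu_j\quad\mbox{for all }l\ne l' .
\label{nonres}
\end{equation}
Both conditions hold automatically for $j=1$. Yang and Nixon~\cite{Yang16}
pointed out that the quartet symmetry would keep simple EVs on the imaginary
axis, and so explain stability at low power. A proof must also exclude
unstable EVs that emerge from the essential spectrum.

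The operators $\mathcal L$ and $\tilde{\mathcal L}$ have the same isolated EVs
and multiplicities, so we work with the latter. With $(f,f^*)$ replaced by
$(f_1,f_2)$, its EV problem for $\Lambda=-i\omega$ is
\begin{equation}
\begin{aligned}
 (\tilde T-k^2)f_1&=-2\epsilon\,(2|U|^2f_1-U^2f_2), &\qquad k^2&=2\mu-\omega,\\
 (T-p^2)f_2&=-2\epsilon\,(2|U|^2f_2-U^{*2}f_1), & p^2&=2\mu+\omega .
\end{aligned}
\label{bdg}
\end{equation}
Outside the essential spectrum we take $\re k>0$ and $\re p>0$. The Green
function of $T-k^2$ is, up to sign, the product of the left and right Jost
solutions divided by their Wronskian $2ka(k)$. By Eq.~(\ref{jost}) and its
mirror image, it is bounded by $e^{2S}/|2ka(k)|$. The same holds for
$\tilde T$, since $v\to-v$ does not change $a$. Estimating an eigenfunction of
Eqs.~(\ref{bdg}) in the maximum norm, we find that every EV satisfies
\[
 \min\big(|ka(k)|,\,|pa(p)|\big)\le3e^{2S}|\epsilon|\int|U|^2dx=3e^{2S}P .
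\]
By the first result, the only zeros of $ka(k)$ in the \emph{closed} half-plane
are $0,k_1,\dots,k_N$, and $a\to1$ at infinity. For small $P$, all EVs are
therefore confined to arbitrarily small discs around the points
$\omega=\pm2(\mu_j-\mu_l)$ and $\omega=\pm2\mu_j$.

The points $\pm2(\mu_j-\mu_l)$ are the EVs at $\epsilon=0$. By
Eqs.~(\ref{norms}) and~(\ref{nonres}), they are isolated and algebraically
simple, except for the double EV at zero. The perturbation of the operator is
$O(\epsilon)$ in norm, so the total multiplicity in each of these discs is
preserved~\cite{Kato}. A single EV in a disc is real, by the symmetry
$\omega\to\omega^*$. In the disc around the origin, one EV stays at zero
because $\mathcal L(iu)=0$. The other stays there as well, since nonzero EVs
come in pairs $\pm\omega$.

By symmetry, it remains to examine the edge $\omega=2\mu$, that is, small $k$
with $p=(4\mu-k^2)^{1/2}$. For large $|x|$ and small $\epsilon$,
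Eq.~(\ref{bif}) gives
\[
 (|U|^2)_{xx}\ge2(2\mu-v^2-2\epsilon|U|^2)|U|^2\ge2\mu_j|U|^2 .
\]
By the maximum principle, $U$ decays exponentially, uniformly in $\epsilon$.
We may then use the conjugation lemma~\cite{Zumb}, which says the following.
Let the matrix of a system $Y_x=A(x;k,\epsilon)Y$ be analytic in $k$ and
continuous in $(k,\epsilon)$, as a bounded function of $x$. Let it tend to
$A_\infty(k,\epsilon)$ exponentially as $|x|\to\infty$, uniformly in the
parameters. Then, locally in the parameters, a substitution $Y=R_\pm Z$
reduces the system on each half-line to $Z_x=A_\infty Z$. The matrices
$R_\pm$ are invertible, analytic in $k$ and continuous in $(k,\epsilon)$, and
tend to the identity as $x\to\pm\infty$.

We apply the lemma to Eqs.~(\ref{bdg}) near $k=\epsilon=0$. It gives four
solutions, the images under $R_\pm$ of the free solutions $(e^{\mp kx},0)$ and
$(0,e^{\mp px})$. Their Wronskian $E(k,\epsilon)$, the Evans function, is
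continuous and is analytic in $k$ in a full disc around $k=0$. Its zeros with
$\re k>0$ are the EVs. At $\epsilon=0$ the equations decouple, and
\[
 E(k,0)=\pm4kp\,a(k)\,a(p).
\]
At $k=0$ we have $p^2=4\mu_j>k_1^2$, so $a(p)\ne0$. Moreover, $a(k)$ has at
most a simple zero there. By the Rouch\'e theorem, $E(k,\epsilon)$ has at most
two zeros in a fixed small disc when $\epsilon$ is small. One of them is
exactly $k=0$. Indeed, the bounded solution supplied by Eq.~(\ref{edge}) is a
combination of the two chosen solutions on each half-line, because the other
free solutions, $(x,0)$ and $(0,e^{p|x|})$, are unbounded. A non-real EV
$\omega$ would come with $\omega^*$ and would produce two further zeros, $k$
and $k^*$. This is impossible.

The proof is complete. \emph{If $\Delta\ge0$ and $S>\pi/2$, there is $P_0>0$
such that the fundamental nonlinear modes are spectrally stable for all
$0<P<P_0$ and both signs of $\gamma$. The same holds for each higher family
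that satisfies Eq.~(\ref{nonres}).} In particular, this applies to the
waveguides~(\ref{example}) with $0\le\sinh d\le2+\sqrt3$ and
$v_0(w_1+w_2)>1$. We do not estimate $P_0$, and we make no claim about
nonlinear stability.

The operator~(\ref{J}) has a simple origin. If $J_\psi$ denotes $J$ with $u$
replaced by $\psi$, then Eq.~(\ref{nlse}) can be written as
\[
 2\psi_z=J_\psi\,(iD_+\psi).
\]
Here $iD_+\psi$ is the gradient of the known conserved quantity
$\frac12\int\psi^*\,iD_+\psi\,dx$ (see e.g. Ref.~\cite{Yang21}). At $v=0$,
$J_\psi$ is Magri's second Hamiltonian operator of the integrable NLS
equation~\cite{Magr78}. Gain and loss of the Wadati type destroy the canonical
Hamiltonian form of that equation, but this second form survives. At
$\gamma=0$, Eq.~(\ref{inter}) reduces to $TD_-=D_-\tilde T$, the kind of
linear relation used in Ref.~\cite{Nixo16a}.

In conclusion, we have found the exact condition on the heights of a
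multi-hump profile, $\sum1/M_j\ge\sum1/m_j$, that guarantees a real spectrum
of the waveguide~(\ref{nlse}) for all widths and shapes of the humps. We have
also identified the hidden symmetry responsible for the EV quartets of
nonlinear modes. Under the condition on the heights, every linear mode
generates a continuous nonlinear family, and the fundamental family is
spectrally stable at low power.

\end{document}
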